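\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\St}{\mathrm{S}}
\newcommand{\Mix}{\mathrm{Mix}}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of simultaneous averaging to zero]{A short proof of simultaneous averaging to zero in C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chand, Robert, and Sutradhar characterized the subspaces of a unital C*-algebra that can be averaged to zero by unitary mixing operators, and showed that the averaging can always be done simultaneously. We give a short proof of their theorem from textbook facts. The main step is to choose a separating functional by minimization and to apply the second derivative test to it.
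\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a unital C*-algebra, $U(A)$ is its unitary group, and $[A,A]$ is the linear span of the commutators $xy-yx$ in $A$. We write $\Mix(A)$ for the convex hull of the maps
\[
x\mapsto u^*xu,\qquad u\in U(A).
\]
Its elements, called unitary mixing operators, form a semigroup of contractions on $A$. Ideals are closed and two-sided, and $\St(A)_M$ is the set of states that vanish on an ideal $M$. Our purpose is to give a short proof of the following theorem of Chand, Robert, and Sutradhar \cite[Theorem 1]{CRS}.

\begin{theorem}\label{main}
For a linear subspace $V$ of $A$, these three conditions are equivalent:
\begin{enumerate}[(i)]
\item
$V$ is contained in $\overline{[A,A]}$, and for every maximal ideal $M$ some state in $\St(A)_M$ vanishes on $V$.
\item
Every $v\in V$ admits a sequence $(T_m)_m$ in $\Mix(A)$ with $\|T_mv\|\to 0$.
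\item
Some net $(T_\lambda)_\lambda$ in $\Mix(A)$ satisfies $\|T_\lambda v\|\to 0$ for every $v\in V$.
\end{enumerate}
\end{theorem}

The difficult implication is (i) $\Rightarrow$ (iii). We follow \cite{CRS} in passing to $A^{**}$, splitting it into a finite and a properly infinite summand, and using the center-valued trace on the finite one. The bulk of the work in \cite{CRS} concerns the other summand. There one averages in each simple quotient by an approximation lemma of Zsid\'o, lifts the results to the center, and patches the lifts using weak centrality and the central convexity of Dixmier sets. We replace all of these steps by a Taylor expansion and one lemma on pure states. The single-element case of the theorem, which \cite{CRS} takes from \cite[Theorem 4.7]{NRS}, is not assumed either. The original proof passes through a norm estimate for sums of averages \cite[Theorem 7]{CRS}, which we neither need nor reprove.

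As in \cite{CRS}, the theorem applies to maps into the center $Z(A)$.

\begin{corollary}[Cf. {\cite[Corollary 2]{CRS}}]\label{center}
Suppose that $H\colon A\to Z(A)$ is positive, unital, and $Z(A)$-linear, that $\tau\circ H=\tau$ for every tracial state $\tau$, and that $H(M)\subseteq M$ for every maximal ideal $M$. Then $H$ lies in the point-norm closure of $\Mix(A)$.
\end{corollary}

When $A$ is simple and traceless and $H=\rho(\cdot)1$ for a state $\rho$, this is the lemma of Zsid\'o just mentioned (see \cite[Lemma 6]{CRS}). It thus becomes a consequence of the argument rather than an ingredient.

Several of our tools have precedents. Inequality \eqref{passive} below is a version for tuples of the passivity condition of Pusz and Woronowicz \cite{PW}, and differentiating it twice is a familiar device in that theory. Lemma \ref{positivity} rests on Takesaki's observation that a state which is pure on one of two commuting algebras is a product state \cite[Lemma IV.4.11]{Tak}. The lemma is a dual counterpart of results on C*-convex combinations of the kind studied by Magajna \cite{Mag08,Mag22}. Proper infiniteness has been used before to pass from C*-convex combinations to unitary averages; see \cite[Section 1.2]{Zhou}, where a similar idea is attributed to Haagerup. The argument given there begins with a preliminary averaging. In our setting this could destroy the condition on maximal ideals (cf. \cite[Remark 9]{CRS}), and the second derivative is what allows us to avoid it.

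\section{Preliminaries on biduals and functionals}

We let $A^{**}$ act in the universal representation of $A$. Every $f\in A^*$ then extends to a weak operator continuous functional on $A^{**}$, with the same norm and the same name. We use three standard facts about von Neumann algebras.

\begin{enumerate}[(A)]
\item
$U(A)$ is strongly dense in $U(A^{**})$. This is Kaplansky's density theorem for unitaries \cite[Theorem 2]{GK}.
\item
There is a central projection $e\in A^{**}$ such that $eA^{**}$ is finite and $(1-e)A^{**}$ is properly infinite, where either summand may be zero. By repeated halving, $(1-e)A^{**}$ contains elements $s_1,s_2,\ldots$ with $s_m^*s_m=1-e$ and pairwise orthogonal ranges \cite[Section 6.3]{KR}. In particular, $s_m^*\to 0$ strongly.
\item
The center-valued trace $E$ of a finite von Neumann algebra $N$ is a bounded linear map that vanishes on commutators, and $E(y)$ is in the norm closure of $\{Ty:T\in\Mix(N)\}$ for every $y\in N$. This is Dixmier's theorem in the finite case \cite[Theorems 8.2.8 and 8.3.10]{KR}.
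\end{enumerate}

The condition on maximal ideals will enter only through the next lemma.

\begin{lemma}\label{positivity}
Let $a_1,\ldots,a_n\in A$ be selfadjoint, and put $a_0=1$. Assume that for every maximal ideal $M$ some $\rho_M\in\St(A)_M$ vanishes at $a_1,\ldots,a_n$. If $g_0,\ldots,g_n\in A^*$ are selfadjoint and
\[
\sum_{j=0}^n g_j(x^*a_jx)\geq 0\quad\text{for all }x\in A,
\]
then $g_0(1)\geq 0$.
\end{lemma}

\begin{proof}
Choose a nonzero positive functional $\phi$ with $-\phi\leq g_j\leq\phi$ for all $j$, and let $(\pi,\mathcal H,\xi)$ be its GNS triple. By the Radon--Nikodym theorem for dominated functionals \cite[Proposition 7.3.5]{KR}, there are selfadjoint $k_j\in\pi(A)'$ such that $g_j(y)=\langle \pi(y)k_j\xi,\xi\rangle$ for $y\in A$. Since $\xi$ is cyclic, the hypothesis on the $g_j$ says that
\[
K=\sum_{j=0}^n\pi(a_j)k_j\geq 0.
\]
It suffices to prove that $k_0\geq 0$, that is, that $\omega(k_0)\geq 0$ for every pure state $\omega$ of $\pi(A)'$.

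Extend $\omega$ to a state on $B(\mathcal H)$. For $y\in A$ with $0\leq y\leq 1$, the functional $k\mapsto\omega(\pi(y)k)$ on $\pi(A)'$ is positive and dominated by $\omega$, so it is a multiple of $\omega$. Hence $\omega(\pi(y)k)=\omega(\pi(y))\omega(k)$ for all $y\in A$ and $k\in\pi(A)'$. Setting $b=\sum_{j=0}^n\omega(k_j)a_j$, we get
\[
\omega(\pi(x^*bx))=\omega(\pi(x)^*K\pi(x))\geq 0\quad\text{for all }x\in A.
\]
Thus $b$ is positive in the GNS representation of $\omega\circ\pi$, and therefore also modulo a maximal ideal $M$ containing the kernel of that representation. It follows that $\omega(k_0)=\rho_M(b)\geq 0$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{center}}

The implication (i) $\Rightarrow$ (iii) will follow by separation from this statement about functionals:

\begin{theorem}\label{dual}
Let $a_1,\ldots,a_n$ be selfadjoint elements of a subspace satisfying condition (i) of Theorem \ref{main}. If $f_1,\ldots,f_n\in A^*$ are selfadjoint and
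\begin{equation}\label{passive}
\sum_{j=1}^n f_j(a_j)\leq\sum_{j=1}^n f_j(u^*a_ju)
\end{equation}
for all $u\in U(A)$, then $\sum_{j=1}^n f_j(a_j)\leq 0$.
\end{theorem}

\begin{proof}
By (A), inequality \eqref{passive} holds for all $u\in U(A^{**})$. With $e$ and $(s_m)_m$ as in (B), we show that both $\sum_j f_j(ea_j)$ and $\sum_j f_j((1-e)a_j)$ are at most $0$.

\emph{The finite summand}. Let $E$ be the center-valued trace of $eA^{**}$, and let $\epsilon>0$. Since $a_j\in\overline{[A,A]}$, we have $E(T(ea_j))=E(ea_j)=0$ for all $T\in\Mix(eA^{**})$. So (C) lets us choose $T_1,\ldots,T_n\in\Mix(eA^{**})$, one after another, with $\|T_j\cdots T_1(ea_j)\|<\epsilon$. Put $T=T_n\cdots T_1$. Applying \eqref{passive} to the unitaries $w+(1-e)$ with $w\in U(eA^{**})$, and taking a convex combination, we obtain
\[
\sum_{j=1}^n f_j(ea_j)\leq\sum_{j=1}^n f_j(T(ea_j))\leq\epsilon\sum_{j=1}^n\|f_j\|.
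\]
As $\epsilon$ is arbitrary, the left side is at most $0$.

\emph{The properly infinite summand}. For selfadjoint $h\in A^{**}$, the function $t\mapsto\sum_{j=1}^n f_j(e^{-ith}a_je^{ith})$ has a minimum at $t=0$, by \eqref{passive}. Its second derivative at $0$ is therefore nonnegative:
\[
\sum_{j=1}^n f_j(2ha_jh-h^2a_j-a_jh^2)\geq 0.
\]
With $a_0=1$ and $f_0(y)=-\frac12\sum_{j=1}^n f_j(ya_j+a_jy)$, this becomes
\begin{equation}\label{second}
\sum_{j=0}^n f_j(ha_jh)\geq 0.
\end{equation}
Fix $x\in A$, and put $r_m=s_m^*x^*$ and $h_m=r_m+r_m^*$. Then
\[
h_ma_jh_m=s_m^*x^*a_jxs_m+h_ma_jr_m+(r_ma_jr_m)^*.
\]
The sequence $(r_m)_m$ is bounded and tends strongly to $0$, so the last two terms tend to $0$ in the weak operator topology. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and define selfadjoint functionals $g_0,\ldots,g_n\in A^*$, independent of $x$, by
\[
g_j(y)=\lim_{m\to\mathcal U}f_j(s_m^*ys_m).
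\]
Taking $h=h_m$ in \eqref{second} and passing to the limit gives $\sum_{j=0}^n g_j(x^*a_jx)\geq 0$. Since $x$ is arbitrary, Lemma \ref{positivity} yields
\[
0\leq g_0(1)=f_0(1-e)=-\sum_{j=1}^n f_j((1-e)a_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). The space $V+V^*$ also satisfies (i), so we may suppose that $V$ is spanned by its selfadjoint elements. We claim that, for selfadjoint $a_1,\ldots,a_n\in V$, the convex set
\[
\{(Ta_1,\ldots,Ta_n):T\in\Mix(A)\}
\]
has $0$ in its norm closure. If not, the Hahn--Banach theorem provides $R>0$ and selfadjoint $f_1,\ldots,f_n\in A^*$ of norm at most $R$ such that
\[
\sum_{j=1}^n f_j(u^*a_ju)\geq 1\quad\text{for all }u\in U(A).
\]
For this $R$, the set of all such tuples $(f_j)_j$ is weak* compact. It is also invariant under $(f_j)_j\mapsto(f_j(u^*\cdot u))_j$ for each $u\in U(A)$. A tuple in it that minimizes $\sum_j f_j(a_j)$ therefore satisfies \eqref{passive}. It also has $\sum_j f_j(a_j)\geq 1$, which contradicts Theorem \ref{dual} and proves the claim. Thus, for each finite set $F$ of selfadjoint elements of $V$ and each $\epsilon>0$, some $T_{F,\epsilon}\in\Mix(A)$ has $\|T_{F,\epsilon}a\|<\epsilon$ for all $a\in F$. These operators form a net as in (iii).

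The implication (iii) $\Rightarrow$ (ii) is immediate.

Assume (ii). Since $v-u^*vu=u(u^*v)-(u^*v)u$, we have $v-Tv\in[A,A]$ for all $T\in\Mix(A)$, and so $V\subseteq\overline{[A,A]}$. Given a maximal ideal $M$, the restrictions to $V$ of the states in $\St(A)_M$ form a nonempty, convex, weak* compact subset of the dual of $V$. If it missed $0$, separation would give $v\in V$ with $\operatorname{Re}\rho(v)\geq 1$ for all $\rho\in\St(A)_M$. But $\St(A)_M$ is invariant under $\rho\mapsto\rho\circ T$, so we would have $\|Tv\|\geq 1$ for every $T\in\Mix(A)$, contrary to (ii). This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{center}]
We repeat the deduction in \cite{CRS}. The map $H$ is the identity on $Z(A)$, so $a-H(a)$ belongs to $V=\ker H$ for all $a\in A$. Every tracial state vanishes on $V$, and the common kernel of the tracial states is $\overline{[A,A]}$ by \cite{CP}. For a maximal ideal $M$, the center of $A/M$ is $\mathbb C$, so $a\mapsto H(a)+M$ is a state vanishing on $M$ and on $V$. Hence $V$ satisfies (i). A net as in (iii) fixes $Z(A)$ pointwise, and thus $T_\lambda a-H(a)=T_\lambda(a-H(a))\to 0$ for every $a\in A$.
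\end{proof}

\end{document}
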